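# On the Convergence of the Taylor Tower of Relative K-theory

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Bjørn Dundas and Randy McCarthy [DMc] approached square-zero extensions through the K-theory $\tilde K(R;M)$ of endomorphisms $P\to P\otimes_RM$. They showed that its linear approximation in the bimodule $M$ is topological Hochschild homology. Ayelet Lindenstrauss and McCarthy found the higher approximations in [LM1]. For a discrete ring and bimodule they built a tower $W_n$, whose limit $W$ is TR with coefficients, and a trace
$$\beta:\tilde K(R;\tilde M[X])\to W(R;\tilde M[X])$$
which identifies $W_n$ with the $n$'th stage of the Taylor tower. Their Main Theorem 9.2 says that $\beta$ is an equivalence when $X$ is connected.

The tower has since been applied to tensor algebras [LM2] and rebuilt for ring spectra [KMN]. Yonatan Harpaz, Thomas Nikolaus and Victor Saunier [HNS] have computed the first derivative for every stable $\infty$-category, and have announced the identification of the whole tower in that generality. The convergence theorems known to us assume a connective ring and a connected bimodule. In that case one is looking at a connective square-zero extension ([LT2], Example 4.8), and the Dundas–Goodwillie–McCarthy theorem [DGM] applies. Ishan Levy [Le], and Levy and Vladimir Sosnilo [LS], have extended the latter theorem to certain nonconnective rings and categories. We do not use their results, and have not determined which individual cases of ours could be derived from them.

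The purpose of this paper is to find the domain of convergence. The answer is a root test: what matters is the connectivity $c(M^v)$ of the high derived tensor powers $M^v=M\otimes_R\cdots\otimes_RM$. Our main theorem, Theorem 5.1, holds for an arbitrary ring spectrum $R$. It says that the tower converges at $M$ if $c(M^v)\to\infty$ and some power of $M$ has a cell structure which is bounded below, and it includes a converse. The cell condition is automatic for connective $R$, and cannot be omitted in general (Example 5.6). For connective $R$ we get
$$c\bigl({\rm fib}[\tilde K(R;M)\to P_n\tilde K(R;M)]\bigr)\ \ge\ \inf_{v>n}c(M^v)\qquad\text{whenever }c(M^v)\to\infty .\tag{0.1}$$
Here $M$ need not be connected, connective, or even bounded below.

The range is optimal in three senses.

* For connective $R$, the tower converges at all bimodules which agree with $M$ in a large enough range of degrees **if and only if** $M$ is bounded below and some power of $M$ is connected (Corollary 5.2).
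* For any module $M$ over a connective $E_\infty$-ring, the tower converges at $M\otimes X$ for all pointed spaces $X$ **if and only if** $c(M^v)\to\infty$ (Corollary 5.3).
* In the setting of [LM1], $\beta$ is an equivalence for every $X$ as soon as some ordinary tensor power of $M$ vanishes (Theorem 6.1). For a module over a commutative ring and any one disconnected $X$, it is an equivalence **if and only if** this is so (Theorem 6.2).

For example, $\tilde K({\bf Z};{\bf Q}/{\bf Z})\simeq W({\bf Z};{\bf Q}/{\bf Z})$. There are also points of convergence outside the interior of the domain (Examples 5.5 and 6.3), and we do not classify all of them. We identify the limit of the tower with $W$ only in the setting of [LM1]. Elsewhere the results concern the Taylor tower itself.

Section 1 fixes notation. Section 2 describes the effect on K-theory of attaching a cell to a ring spectrum. This is a case of the work of Markus Land and Georg Tamme [LT2] on pushouts, and we prove it in the form we need. Section 3 uses it to extend Waldhausen's connectivity estimate to nonconnective rings. Section 4 constructs the classes which obstruct convergence. They are a form of the Verschiebung, which appears with bimodule coefficients in [DKNP] and in Pierre Vogel's decomposition of Nil groups [V].

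Section 5 states the main theorem and reduces it to Technical Lemma 5.4, and Section 6 deduces the results about $\beta$. Section 7 proves the Technical Lemma by a downward induction on the number of tensor factors of $M$.

## 1. Bimodules and Taylor towers

We work in $\infty$-categories. Ring spectra are $E_1$-rings, modules are right modules unless we say otherwise, and hom denotes the mapping spectrum. An unadorned $\otimes$ is the smash product, with a spectrum or with a pointed space. We fix a ring spectrum $R$ and **write $\otimes_R$ as juxtaposition**. Thus $M^v$ is the $v$-fold derived tensor power of a bimodule, $M^0=R$, and $T_R(M)=\bigoplus_{v\ge0}M^v$.

An $R$-algebra is a ring spectrum under $R$. If $A$ is augmented, $A_+$ is its augmentation ideal and $\tilde K(A)={\rm fib}[K(A)\to K(R)]$.

**Definition 1.1:** For a spectrum $Y$, let $c(Y)=\inf\{i:\pi_iY\ne0\}$. We call $Y$ *$k$-connective* if $c(Y)\ge k$, and *connected* if $c(Y)\ge1$. A bimodule $M$ is *topologically nilpotent* if $c(M^v)\to\infty$.

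Write $\langle E\rangle$ for the smallest full subcategory which contains $E$ and is closed under colimits and extensions. It is closed under retracts. Its objects are said to be *built from* $E$.

**Definition 1.2:** A bimodule $L$ *has cells in dimensions $\ge k$* if $L\in\langle\Sigma^kR\otimes R\rangle$. It is *cellularly bounded below* if this holds for some $k\in{\bf Z}$. Its *depth* $\delta(L)$ is the supremum of the integers $m$ such that $L\in\langle Q\otimes R\rangle$ for some left $R$-module $Q$ with $c(Q)\ge m$.

If $R$ is connective, having cells in dimensions $\ge k$ is the same as being $k$-connective. In particular the bimodule $R$ then has cells in dimensions $\ge0$.

**Lemma 1.3:**

(a) The bimodules of depth $\ge m$ are closed under colimits and extensions.

(b) Let $Q$ be a left module with $c(Q)\ge0$. If $L,L'\in\langle Q\otimes R\rangle$, then $LL'\in\langle Q\otimes R\rangle$ and $c(LQ)\ge c(Q)$.

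(c) If $L'$ has cells in dimensions $\ge k$, then $\delta(LL')\ge c(L)+k$.

*Proof:* For (a), take the sum of the modules $Q$ involved. Since $\otimes_R$ preserves colimits and extensions in each variable, (b) and (c) can be checked on generators. There we have
$$(Q\otimes R)(Q\otimes R)=Q\otimes Q\otimes R,\qquad (Q\otimes R)Q=Q\otimes Q,\qquad L(\Sigma^kR\otimes R)=\Sigma^kL\otimes R.$$
In the first formula the middle factor is just a connective spectrum. ∎

Throughout, $K$ is nonconnective K-theory. We use the following facts about it.

* It preserves filtered colimits [BGT].
* Let $s$ be a compact object of a compactly generated stable $\infty$-category $\mathcal D$, with right orthogonal $s^\perp$. Then $K({\rm thick}(s))\to K(\mathcal D^\omega)\to K((s^\perp)^\omega)$ is a fiber sequence ([N], [BGT]).
* (Waldhausen's estimate; see [LT1], Lemma 2.4.) If a map of connective ring spectra has $m$-connective fiber and $m\ge1$, then the induced map on $K$ has $(m+1)$-connective fiber.

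**Definition 1.4:** Let ${\rm End}(R;M)$ be the stable $\infty$-category of pairs $(x,f)$, where $x$ is a perfect $R$-module and $f:x\to xM$. Put
$$F(M)=\tilde K(R;M)={\rm fib}[K({\rm End}(R;M))\to K(R)],\qquad G(M)=\tilde K(T_R(M)).$$
Both functors are reduced and preserve filtered colimits. The comparison with the definition in [LM1] is made in Section 6.

Let $H$ be a functor from bimodules, or from finite pointed spaces, to spectra. Recall from [G] and [Lu], Section 6.1, that its $n$-excisive approximation is $P_nH={\rm colim}_i\,T_n^iH$, where
$$T_nH(X)=\lim_{\emptyset\ne U\subseteq\{0,\dots,n\}}H(X*U).$$
We put $\rho_nH={\rm fib}[H\to P_nH]$. The operations $P_n$ and $\rho_n$ are exact and preserve colimits in $H$. Since $M\otimes-$ preserves joins, $\rho_nF(M)$ is the value at $S^0$ of $\rho_n$ of the functor $X\mapsto F(M\otimes X)$, and likewise for $G$. We say that *the tower converges at $M$* if $\lim_n\rho_nF(M)\simeq0$.

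**Lemma 1.5:** Suppose there is an integer $a$ such that $c(H(\Sigma^iX))\ge a+(n+1)i$ for all $i\ge0$ and all finite pointed $X$. Then $P_nH\simeq0$.

*Proof:* The spectrum $T_n^iH(X)$ is obtained from values of $H$ on $i$-fold suspensions by taking $i$ successive limits over punctured $(n+1)$-cubes. Each limit lowers connectivity by at most $n$, so the result is $(a+i)$-connective. ∎

## 2. The construction of $B/\!/L$

**Definition 2.1:** Let $B$ be an $R$-algebra and $\phi:L\to B$ a map of $R$-bimodules. We let $B/\!/L$ be the pushout of $R$-algebras $B\sqcup_{T_R(L)}R$.

An $R$-algebra map out of $B/\!/L$ is a map out of $B$ together with a nullhomotopy of its composite with $\phi$. A $B/\!/L$-module is a $B$-module $Y$ together with a nullhomotopy of the $R$-module map $YL\to Y$ given by $\phi$. For instance, $T_R(L)/\!/L=R$, and $R/\!/L=T_R(\Sigma L)$ when $\phi=0$.

The following filtration is standard; compare [SS], Lemma 6.2.

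**Lemma 2.2:** The cofiber of $B\to B/\!/L$ has a natural exhaustive increasing filtration by $R$-bimodules, with quotients $B\,(\Sigma L\,B)^j$ for $j\ge1$.

*Proof:* Give $B$ and $L$ the constant filtrations starting in degree $0$. Let $C$ be the filtered bimodule $L\to0\to0\to\cdots$. The filtered algebra $B\sqcup_{T_R(L)}T_R(C)$ has colimit $B/\!/L$. Its associated graded algebra is $B\sqcup_RT_R(\Sigma L)$, with $\Sigma L$ in degree $1$. ∎

The next proposition and its corollary are due in substance to Land and Tamme ([LT2], Theorems A and D, and Example 4.8). The category in the proof is their oriented fiber product, in different coordinates.

**Proposition 2.3:** Let $R_0$ be either $R$ or the sphere spectrum $\bf S$. Suppose that $L=L_0\otimes_{R_0}R$ for an $(R,R_0)$-bimodule $L_0$. Then there is an augmented $R_0$-algebra $A_\phi$, whose augmentation ideal is the $R_0$-bimodule $BL_0$, and an equivalence
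$${\rm fib}[K(B)\to K(B/\!/L)]\simeq\tilde K(A_\phi).$$
These are natural in $(B,L_0,\phi)$.

*Proof:* Let $\mathcal D$ be the $\infty$-category of $B$-modules $Y$ equipped with a factorization $YL_0\to Z\to Y$, in $R_0$-modules, of the map given by $\phi$. It is stable and presentable. The functors $Y$ and $Z$ preserve colimits and are jointly conservative. For a $B$-module $Y$ and an $R_0$-module $V$, define objects of $\mathcal D$ by
$$\ell(Y)=(YL_0=YL_0\to Y),\qquad j(V)=(0\to V\to0),$$
$$u(V)=\bigl(V\otimes_{R_0}BL_0\ \to\ (V\otimes_{R_0}BL_0)\oplus V\ \to\ V\otimes_{R_0}B\bigr).$$
The last map is given by $\phi$ and the unit of $B$.

The functor $\ell$ is fully faithful and left adjoint to $Y$. Maps out of $j(V)$ are maps from $V$ to ${\rm fib}[Z\to Y]$. The cofiber sequence $\ell(V\otimes_{R_0}B)\to u(V)\to j(V)$ therefore shows that $u$ is left adjoint to $Z$. Hence $b=\ell(B)$ and $s=u(R_0)$ are compact and together generate $\mathcal D$. We have ${\rm End}(b)=B$. We define $A_\phi={\rm End}(s)=BL_0\oplus R_0$, which is an $R_0$-algebra by way of $u$.

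The orthogonal $b^\perp=\{Y=0\}$ is the category of $R_0$-modules. The localization onto it takes an object to $Z/YL_0$, and so takes $u(V)$ to $V$. This defines the augmentation of $A_\phi$, with ideal $BL_0$.

The orthogonal $s^\perp=\{Z=0\}$ consists of $B$-modules with a nullhomotopy of the $R_0$-linear map $YL_0\to Y$, or equivalently of the $R$-linear map $YL\to Y$. It is thus the category of $B/\!/L$-modules. The composite of $\ell$ with the localization onto $s^\perp$ is left adjoint to restriction, so it is extension of scalars.

We obtain two fiber sequences
$$K(B)\to K(\mathcal D^\omega)\to K(R_0),\qquad K(A_\phi)\to K(\mathcal D^\omega)\to K(B/\!/L).$$
They identify both sides of the asserted equivalence with $K(B)\times_{K(\mathcal D^\omega)}K(A_\phi)$.

A map of triples $(B,L_0,\phi)$ gives a restriction functor between the categories $\mathcal D$ which commutes with $Y$ and $Z$. Its left adjoint preserves $b$ and $s$, and this gives the naturality. ∎

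**Corollary 2.4:** For topologically nilpotent $M$ there is a natural equivalence $F(M)\simeq\Omega G(M)$.

*Proof:* Take $B=R_0=R$, $L=\Sigma^{-1}M$ and $\phi=0$, so that $B/\!/L=T_R(M)$. Replacing $Z$ by $Z'=Z/YL$ identifies $\mathcal D$ with the category of maps $Z'\to Y\oplus YM$. The objects for which $Z'\to Y$ is an equivalence form the category $\mathcal E$ of all pairs $(y,g:y\to yM)$, and $s$ is the pair $(R,0)$. By Proposition 2.3, it is enough to show that ${\rm End}(R;M)$ is the thick subcategory generated by $(R,0)$.

In $\mathcal E$, the spectrum $\hom((x,f),(y,g))$ is the fiber of a map $\hom(x,y)\to\hom(x,yM)$. So the objects of ${\rm End}(R;M)$ are compact, and $\hom((R,0),(y,g))={\rm fib}(g)$. The functor
$$\theta(y,g)={\rm colim}(y\to yM\to yM^2\to\cdots)$$
preserves colimits. It vanishes on ${\rm End}(R;M)$, because $c(xM^v)\to\infty$ for perfect $x$.

Given $(x,f)\in{\rm End}(R;M)$, let $(y,g)$ be its localization onto $(R,0)^\perp$. Then $g$ is an equivalence, so $y=\theta(y,g)=0$. Thus $(x,f)$ is a compact object of the localizing subcategory generated by $(R,0)$, and so lies in the thick subcategory. ∎

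## 3. A connectivity estimate

In the following proposition neither $R$ nor $A_+$ has to be bounded below. The idea is to pass from $A$ to $R$ by attaching cells, each of which is seen by K-theory through a connective algebra over $\bf S$.

**Proposition 3.1:** Let $A$ be an augmented $R$-algebra with $\delta(A_+)\ge m\ge1$. Then $c(\tilde K(A))\ge m+1$.

*Proof:* Choose a left module $Q$ with $c(Q)\ge m$ and $A_+\in\langle Q\otimes R\rangle$. Choose a regular cardinal $\kappa$ such that $Q$ is $\kappa$-compact. We construct augmented algebras $B^\alpha$ for $\alpha\le\kappa$, with $B^0=A$ and $B^\alpha_+\in\langle Q\otimes R\rangle$.

At limit ordinals we take colimits. Given $B^\alpha$, let $Q_\alpha$ be a sum of copies of the modules $\Sigma^iQ$, $i\ge0$, with one copy for each homotopy class of left module maps $\Sigma^iQ\to B^\alpha_+$. Put
$$B^{\alpha+1}=B^\alpha/\!/(Q_\alpha\otimes R).$$
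This algebra is augmented, because the attaching map factors through $B_+^\alpha$. Its augmentation ideal lies in $\langle Q\otimes R\rangle$ by Lemmas 2.2 and 1.3(b).

Apply Proposition 2.3 with $R_0={\bf S}$. The fiber of $K(B^\alpha)\to K(B^{\alpha+1})$ is the reduced K-theory of an augmented $\bf S$-algebra with ideal $B^\alpha Q_\alpha=Q_\alpha\oplus B^\alpha_+Q_\alpha$. This ideal is $m$-connective by Lemma 1.3(b). By Waldhausen's estimate the fiber is $(m+1)$-connective. Since $K$ preserves filtered colimits, the fiber of $K(A)\to K(B^\kappa)$ is $(m+1)$-connective too.

Every map $\Sigma^iQ\to B^\kappa_+$ with $i\ge0$ factors through some $B_+^\alpha$ with $\alpha<\kappa$, and so is null. Hence the space of bimodule maps $L\to B^\kappa_+$ is contractible for $L=Q\otimes R$, and therefore for every $L\in\langle Q\otimes R\rangle$. Taking $L=B_+^\kappa$ gives $B^\kappa=R$. ∎

Let $D=P_1G$, so that $D(L)={\rm colim}_i\,\Omega^iG(\Sigma^iL)$. This functor is exact and preserves filtered colimits, so it preserves all colimits.

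**Corollary 3.2:** If $\delta(L)\ge m$, where $m$ is any integer, then $c(D(L))\ge m+1$.

*Proof:* For $m+i\ge1$, the augmentation ideal of $T_R(\Sigma^iL)$ has depth $\ge m+i$ by Lemma 1.3(b). Proposition 3.1 then shows that $\Omega^iG(\Sigma^iL)$ is $(m+1)$-connective. ∎

## 4. Obstructions to convergence

Let $x$ be a perfect module and $q\ge0$. An element $g\in\pi_q\hom(x,xL)$ is a family of objects of ${\rm End}(R;L)$ parametrized by $S^q$. Subtracting the constant family at the basepoint gives a class $[x,g]\in\pi_qF(L)$. The Dennis trace ([DMc]; [HNS] in this generality) is a homomorphism
$$\pi_qF(L)\to\pi_q{\rm THH}(R;L).$$
It sends $[x,g]$ to the image ${\rm tr}(g)$ of $g$ under the canonical map $\hom(x,xL)\to{\rm THH}(R;L)$.

**Lemma 4.1:** Let $v\ge1$, and let $g\in\pi_q\hom(x,xM^vN)$ satisfy ${\rm tr}(g)\ne0$. Then there is a nonzero class $\xi\in\pi_qF(M\oplus N)$ whose images in $\pi_qF(M)$ and in $\pi_qP_vF(M\oplus N)$ are zero.

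*Proof:* Every module is a filtered colimit of perfect ones. So $g$ factors through a map $f_0:\Sigma^qx\to x_1N$, where $x_1$ is perfect and maps to $xM^v$. Repeating this, we write $g$ as the composite of $f_0$ and maps
$$f_i:x_i\to x_{i+1}M\qquad(1\le i\le v),$$
with all $x_i$ perfect and $x_{v+1}=x_0=x$.

Put $M_0=N$ and $M_1=\cdots=M_v=M$. Regard $f_i$ as the component $x_i\to x_{i+1}M_i$ of a structure map on $x_0\oplus\cdots\oplus x_v$, the other components being zero. This gives an $S^q$-family in ${\rm End}(R;\bigoplus M_i)$ in which only $f_0$ varies. Let $\tilde\xi$ be its class minus that of the constant family at the basepoint. Let $\xi$ be the image of $\tilde\xi$ under the fold map to $M\oplus N$.

If we project away any one summand $M_j$, the cycle of maps is broken. The family then has a filtration whose quotients are the constant families $(x_i,0)$, so by additivity $\tilde\xi$ goes to zero. Taking $j=0$ shows that $\xi$ vanishes in $\pi_qF(M)$.

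The functor $P_vF$ takes the $(v+1)$-cube of projections of $\bigoplus M_i$ to a cartesian cube. This cube is split, so a class in $\pi_qP_vF(\bigoplus M_i)$ which is killed by all $v+1$ projections is zero. Thus $\tilde\xi$, and hence $\xi$, vanishes in $P_vF$.

Finally, there is an exact functor ${\rm End}(R;M\oplus N)\to{\rm End}(R;M^vN)$. It sends $(y;\,h:y\to yM,\,h':y\to yN)$ to $y$ with the composite of $h'$ and the $v$-fold iterate of $h$. It takes our family to the sum of $(x,g)$ and a constant family. So it takes $\xi$ to $[x,g]$, which has nonzero trace. ∎

**Proposition 4.2:** Suppose that the tower converges at $L=M\oplus\bigoplus_{v\ge1}N_v$, and fix $q\ge0$. Then for all but finitely many $v$, the map
$${\rm tr}:\pi_q\hom(x,xM^vN_v)\to\pi_q{\rm THH}(R;M^vN_v)$$
is zero for every perfect $x$.

*Proof:* Put $L_v=M\oplus N_v$. If the conclusion fails, Lemma 4.1 gives classes $0\ne\xi_v\in\pi_qF(L_v)$ for infinitely many $v$.

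Write $\Gamma_n=\pi_q\rho_nF$, so that $\Gamma_0=\pi_qF$, and write $t:\Gamma_{n+1}\to\Gamma_n$ for the maps of the tower. Convergence at $L$ implies that $1-t$ is bijective on $\prod_n\Gamma_n(L)$. The same then holds for each retract $L_v$.

Lift $\xi_v$ to $y_v\in\Gamma_v(L_v)$. After subtracting its image under $L_v\to M\to L_v$, we may assume that $y_v$ vanishes in $\Gamma_v(M)$. For the remaining indices put $y_v=0$. View $y=(y_v)$ as an element of $\prod_v\Gamma_v(L)$, and let $z=(1-t)^{-1}y$.

The projection $p_v:L\to L_v$ kills $y_n$ for $n\ne v$. Solving the equation over $L_v$ therefore gives $p_vz_0=t^vy_v=\xi_v$. On the other hand $F$ preserves filtered colimits, so $z_0$ comes from a finite subsum of $L$. For large $v$, then, $\xi_v$ comes from the summand $\pi_qF(M)$. Since it projects to zero there, $\xi_v=0$, a contradiction. ∎

## 5. The domain of convergence

**Main Theorem 5.1:** Let $R$ be a ring spectrum and $M$ an $R$-bimodule.

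(1) Suppose that $M$ is topologically nilpotent, and that for some $r\ge0$ and $k\in{\bf Z}$ the bimodule $M^r$ has cells in dimensions $\ge k$. Then the tower converges at $M$. For all $n\ge0$ with $n+1\ge r$,
$$c(\rho_nF(M))\ \ge\ k+\inf_{v\ge n+1-r}c(M^v).$$

(2) Suppose that for some $k$ the tower converges at $M\oplus N$ whenever $N$ has cells in dimensions $\ge k$. Then $M$ is topologically nilpotent, and $M^v$ is bounded below for every $v\ge0$.

(3) If either of the bimodules $R$, $M$ is cellularly bounded below, then the converse of (2) holds.

For connective $R$ we can take $r=k=0$ in (1), which gives (0.1). For such $R$, call $M$ an *interior point* of the domain of convergence if, for some $k$, the tower converges at every bimodule $M'$ with $\tau_{<k}M'\simeq\tau_{<k}M$.

**Corollary 5.2:** Let $R$ be connective. Then $M$ is an interior point if and only if $M$ is bounded below and $M^d$ is connected for some $d\ge1$.

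**Corollary 5.3:** Let $R$ be a connective $E_\infty$-ring and $M$ any $R$-module, regarded as a bimodule. The tower converges at $M\otimes X$ for every pointed space $X$ if and only if $c(M^v)\to\infty$.

Applied to $\Sigma^jM$, this says that the tower converges at $M\otimes\Sigma^jX$ for all $X$ exactly when $c(M^v)+jv\to\infty$.

*Proof of Corollary 5.2:* Necessity follows from part (2) of the theorem. Conversely, suppose that $c(M)\ge-e$ with $e\ge0$, and that $M^d$ is connected. Put $k=1+(d-1)e$. If $\tau_{<k}M'\simeq\tau_{<k}M$, then $c(M')\ge-e$, and both of the maps
$$M^d\to(\tau_{<k}M)^d\leftarrow M'^d$$
have connected fibers. So $M'^d$ is connected, and $c(M'^v)\ge\lfloor v/d\rfloor-(d-1)e$. Now apply part (1). ∎

*Proof of Corollary 5.3:* Since $c((M\otimes X)^v)\ge c(M^v)$, sufficiency follows from part (1).

Suppose $M$ is not topologically nilpotent. Then there is a $q\ge0$ such that for infinitely many $v$ we have $\pi_{i_v}M^{v+1}\ne0$ for some $i_v\le q$. For these $v$ put $N_v=\Sigma^{q-i_v}M$, and otherwise put $N_v=0$. For any $R$-module $L$, the map $L\to{\rm THH}(R;L)=L\otimes_{R\otimes R}R$ has a retraction onto $L\otimes_RR=L$. So, with $x=R$, the trace in Proposition 4.2 is nonzero for infinitely many $v$. The tower therefore diverges at $M\oplus\bigoplus N_v$, which is $M\otimes X$ for a wedge of spheres $X$. ∎

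*Proof of the Theorem:* We begin with (2). Suppose $M$ is not topologically nilpotent. Then there is an integer $i_0$ such that for infinitely many $v$ there is a class $0\ne a_v\in\pi_{i_v}M^v$ with $i_v\le i_0$. Put $q=\max(0,k+i_0)$. For these $v$ let $N_v=\Sigma^{q-i_v}R\otimes R$, and otherwise let $N_v=0$. Then $\bigoplus N_v$ has cells in dimensions $\ge k$. We have
$$M^vN_v=\Sigma^{q-i_v}M^v\otimes R,\qquad{\rm THH}(R;M^vN_v)=\Sigma^{q-i_v}M^v,$$
and with $x=R$ the trace of $a_v\otimes1$ is $a_v$. This contradicts Proposition 4.2, so $M$ is topologically nilpotent.

The bimodule $M'=M\oplus(\Sigma^kR\otimes R)$ satisfies the same hypothesis, so it too is topologically nilpotent. Now $M'^{\,v+j}$ has the summand $\Sigma^{jk}M^v\otimes R^{\otimes j}$, which has the spectrum $\Sigma^{jk}M^v$ as a retract. Taking $j$ large shows that $M^v$ is bounded below.

Next we deduce (3) from (1). Under the conclusions of (2) there is an $e\ge0$ with $c(M^a)\ge-e$ for all $a\ge0$. Let $N$ have cells in dimensions $\ge e+1$. A summand $M^{a_0}NM^{a_1}\cdots NM^{a_j}$ of $(M\oplus N)^v$ is built, as a spectrum, from
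$$\Sigma^{j(e+1)}M^{a_0}\otimes\cdots\otimes M^{a_j}.$$
Its connectivity is therefore at least $j+\max_ic(M^{a_i})$. As $v=j+\sum a_i$ grows, either $j$ or some $a_i$ must be large. So $M\oplus N$ is topologically nilpotent. Its zeroth or first power is cellularly bounded below, and (1) applies.

It remains to prove (1). Section 7 is devoted to the following statement.

**Technical Lemma 5.4:** Let $M$ be a bimodule with $\delta(M^v)\to\infty$. Let $n\ge0$ and $m$ be integers such that $\delta(M^v)\ge m$ for all $v>n$. Then $c(\rho_nG(M))\ge m+1$.

In the situation of (1), Lemma 1.3(c) gives $\delta(M^v)\ge c(M^{v-r})+k$ for $v\ge r$, so the Technical Lemma applies. Each $M\otimes X$ is topologically nilpotent, so Corollary 2.4 gives $F(M\otimes X)\simeq\Omega G(M\otimes X)$, naturally in $X$. Hence $\rho_nF(M)\simeq\Omega\rho_nG(M)$, which yields the estimate. The bound tends to infinity with $n$, so the tower converges. ∎

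*Example 5.5:* Let $R={\bf Z}\times{\bf Z}$. Let $E_{12}$ be $\bf Z$, with $R$ acting through the first factor on the left and the second on the right, and define $E_{21}$ in the opposite way. For every $a$, the bimodule $\Sigma^{-a}E_{12}\oplus\Sigma^{a+1}E_{21}$ has connected square. So there are interior points of arbitrarily negative connectivity. The bimodule $\bigoplus_{a\ge0}\Sigma^{-a}E_{12}$ has square zero, so the tower converges there, but it is not an interior point.

*Example 5.6:* The cell condition in (1) cannot be omitted. Let $R={\bf Q}[e]/e^2$ with $|e|=-3$. Let $L$ be a countably infinite sum of copies of $\Sigma R$, so that $c(L^v)=v-3$.

For $i\ge0$ let $x$ be the twisted complex with $R$-basis $u_0,\dots,u_i$, where $|u_l|=2l$. Its differential $\alpha$ is given by $\alpha u_l=u_{l+1}e$ for $l<i$, and $\alpha u_i=0$. Let $g:x\to\Sigma^{2i+3}x$ send $u_i$ to $u_0e$ and the other basis elements to $0$.

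The usual Morita map from the Hochschild complex of twisted complexes to that of $R$ sends a closed endomorphism $g$ to $\sum_l\pm\,{\rm str}(g[\alpha|\cdots|\alpha])$, with $l$ copies of $\alpha$ (compare [Sh], Theorem 1). Only $l=i$ contributes here, so ${\rm tr}(g)=\pm e[e|\cdots|e]$. This class is nonzero, because the normalized Hochschild complex of $R$ has zero differential. By Proposition 4.2 with $M=N_v=\Sigma R$ and $q=0$, the tower diverges at $L$.

## 6. The trace $\beta$ at disconnected spaces

In this section $R$ and $M$ are discrete, and $M^{\otimes j}=\pi_0M^j$ is the ordinary tensor power over $R$. We write $\tilde K_{\rm ex}$ for the functor of [DMc] and [LM1]. For a discrete bimodule $N$, it is the reduced connective K-theory of the exact category of pairs $(P,P\to P\otimes_RN)$ with $P$ finitely generated projective. For simplicial bimodules it is defined degreewise. We quote two results.

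* For discrete $N$, the natural map $\tilde K_{\rm ex}(R;N)\to F(N)$ is a connective cover. This is a case of Saunier's theorem of the heart for endomorphisms with coefficients [Sa].
* The functor $W(R;\tilde M[-])$ is the limit of the $n$-excisive functors $W_n(R;\tilde M[-])$. The map induced by $\beta$ from $\tilde K_{\rm ex}(R;\tilde M[-])$ to $W_n(R;\tilde M[-])$ is its $n$-excisive approximation ([LM1], 8.2, 9.2 and 9.3).

**Theorem 6.1:** If $M^{\otimes d}=0$ for some $d\ge1$, then
$$\beta:\tilde K_{\rm ex}(R;\tilde M[X])\to W(R;\tilde M[X])$$
is an equivalence for every pointed simplicial set $X$. The map to $W_n(R;\tilde M[X])$ has $\lfloor(n+1)/d\rfloor$-connective fiber.

*Proof:* The derived power $M^d$ is connected. By (0.1), $\rho_nF(M\otimes X)$ is $\lfloor(n+1)/d\rfloor$-connective for all $X$. Taking $n=0$ shows that $F(M\otimes X)$ is connective. So $\tilde K_{\rm ex}(R;\tilde M[X])\to F(M\otimes X)$ is an equivalence when $X$ is a set.

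Each $P_nF$ preserves geometric realizations. Indeed, its layers are the homotopy orbits of the diagonals of functors which preserve colimits in each variable [G]. Since the bound on $\rho_nF$ is uniform in $X$, the functor $F(M\otimes-)$ preserves realizations as well. Thus $\tilde K_{\rm ex}(R;\tilde M[X])\simeq F(M\otimes X)$ for all $X$, naturally. The fiber of the map to $W_n$ is then $\rho_nF(M\otimes X)$, and we pass to the limit over $n$. ∎

**Theorem 6.2:** Let $R$ be commutative and let $M$ be an $R$-module, regarded as a bimodule. The following are equivalent.

(a) $M^{\otimes d}=0$ for some $d\ge1$.

(b) $\beta$ is an equivalence for every $X$.

(c) $\pi_0\beta$ is surjective for some disconnected $X$.

*Proof:* We need only show that (c) implies (a). Since $S^0$ is a retract of any disconnected $X$, we may assume $X=S^0$.

The group $\pi_0\tilde K_{\rm ex}(R;M)$ is generated by the classes $[A]=[R^l,A]-[R^l,0]$ of square matrices $A$ with entries in $M$. The maps from $W$ to the cyclic tensor powers $U^j(R;M)\simeq{\rm THH}(R;M^j)$ of [LM1] give ghost components
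$$\gamma_j:\pi_0W(R;M)\to M^{\otimes j},$$
which factor through $\pi_0W_j$. By the construction of $\beta$ in [LM1], Lemma 9.1,
$$\gamma_j\beta[A]={\rm tr}(A^j)=\sum A_{a_1a_2}\otimes A_{a_2a_3}\otimes\cdots\otimes A_{a_ja_1}.$$

For a tuple $u=(u_1,\dots,u_n)$ of elements of $M$, let $C(u)$ be the $n\times n$ matrix with $u_i$ in position $(i,i+1)$, indices modulo $n$, and zeros elsewhere. Then ${\rm tr}(C(u)^j)=0$ unless $n$ divides $j$. Moreover
$${\rm tr}(C(u)^n)=\nu_n(u_1\otimes\cdots\otimes u_n),$$
where $\nu_n$ is the sum of the $n$ cyclic permutations.

As in Lemma 4.1, $[C(u)]$ lifts to a class with coefficients in $M^{\oplus n}$ which is killed by omitting any summand. It therefore vanishes in $\pi_0W_{n-1}$. So for tuples $u^{(i)}$ of lengths $n_1<n_2<\cdots$, the sum $\sum_i\beta[C(u^{(i)})]$ converges in $\lim_n\pi_0W_n$. Since $\pi_0W$ maps onto this limit, (c) gives a class $\zeta\in\pi_0\tilde K_{\rm ex}(R;M)$ with
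$$\gamma_j\beta\zeta=\sum_i{\rm tr}\bigl(C(u^{(i)})^j\bigr)\qquad\text{for all }j.\tag{6.1}$$

*Step 1: $M\otimes_R\kappa=0$ for every residue field $\kappa$ of $R$.* Otherwise there are an $R$-linear map $\lambda:M\to\kappa$ and an element $u\in M$ with $\lambda(u)=1$. For every $\zeta$, the sequence $\lambda^{\otimes j}\gamma_j\beta\zeta$ is a difference of traces of powers of matrices over $\kappa$. It therefore satisfies a monic linear recurrence.

Let $\Pi$ be a set of primes different from the characteristic of $\kappa$. Apply (6.1) to the constant tuples $(u,\dots,u)$ whose lengths lie in $\Pi$. We find that
$$j\mapsto\sum_{p\in\Pi,\ p\mid j}p$$
satisfies a monic linear recurrence over $\kappa$. Its values lie in the prime field $\kappa_0$. Applying a $\kappa_0$-linear retraction $\kappa\to\kappa_0$ to the coefficients gives a recurrence over $\kappa_0$. Only countably many sequences in $\kappa_0$ satisfy such a recurrence. But the uncountably many sets $\Pi$ give distinct sequences, a contradiction.

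*Step 2: every $\zeta$ has only finitely many nonzero ghost components.* It is enough to show that for a finitely generated $M'\subseteq M$, the image $I_j$ of $M'^{\otimes j}$ in $M^{\otimes j}$ vanishes for large $j$.

The annihilators $J_j$ of the $I_j$ increase with $j$. Suppose that their union $J$ is a proper ideal, and let $\mathfrak p$ be a prime minimal over $J$. By Step 1, $M_{\mathfrak p}=\mathfrak pM_{\mathfrak p}$. So $sM'\subseteq\mathfrak aM$ for some $s\notin\mathfrak p$ and some finitely generated ideal $\mathfrak a\subseteq\mathfrak p$. By minimality, $t\mathfrak a^l\subseteq J_j$ for some $t\notin\mathfrak p$ and some $l,j$. Then $ts^l$ kills $I_{l+j}$. So $ts^l\in J\subseteq\mathfrak p$, which is impossible.

*Step 3: $\nu_n=0$ on $M^{\otimes n}$ for all large $n$.* Otherwise we can choose inductively tuples $u^{(i)}$, of increasing lengths $n_i$, with ${\rm tr}(C(u^{(i)})^{n_i})\ne0$. By Step 2 we can take $n_i$ so large that the ghost components of all earlier $C(u^{(l)})$ vanish from $n_i$ on. The class $\zeta$ of (6.1) then has $\gamma_{n_i}\beta\zeta\ne0$ for all $i$, contradicting Step 2.

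*Step 4: $M^{\otimes d}=0$ for some $d$.* Let $p$ be a prime so large that $\nu_{p-1}$ and $\nu_p$ vanish. Index the factors of $M^{\otimes p}$ by ${\bf F}_p$, and let the affine group $\Gamma$ of ${\bf F}_p$ permute them. For a subgroup $H$, write $\nu_H$ for the sum of its elements.

The translation subgroup $T$ is generated by a $p$-cycle, and the stabilizer $H_a$ of a point $a$ is generated by a $(p-1)$-cycle. So $\nu_T$ and all the $\nu_{H_a}$ act as zero. Each nonidentity element of $\Gamma$ lies in exactly one of these $p+1$ subgroups. Hence in ${\bf Z}[\Gamma]$,
$$\nu_T+\sum_a\nu_{H_a}=p+\nu_\Gamma=p+\nu_T\nu_{H_0}.$$
Thus $p$ kills $M^{\otimes p}$. For a larger prime $p'$, both $p$ and $p'$ kill $M^{\otimes p'}$, which is therefore zero. ∎

*Example 6.3:* Theorem 6.2 does not extend to all bimodules. Let $R$ be the ring of eventually constant sequences in a field, with coordinate idempotents $e_i$. Let $M$ have a basis $m_1,m_2,\dots$ with $e_im_ie_{i+1}=m_i$. No tensor power of $M$ vanishes. However, $M$ is the union of the tensor-nilpotent bimodules $M_j$ spanned by $m_1,\dots,m_j$.

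All modules over $R$ are flat. Each positive power of $M$ or $M_j$ is a sum of bimodules on which some central idempotent acts as $1$ on the left and as $0$ on the right. Such bimodules have trivial THH, so $W$ vanishes on $\tilde M[X]$ and on each $\tilde M_j[X]$. By Theorem 6.1 and passage to the colimit, $\tilde K_{\rm ex}(R;\tilde M[X])\simeq0$ as well. So $\beta$ is an equivalence for every $X$.

## 7. Proof of Technical Lemma 5.4

Fix $M$, $n$ and $m$ as in the lemma. We work with functors from finite pointed spaces to $R$-bimodules, and perform all constructions pointwise. For $w\ge1$ let
$$\mathcal W_w=\Bigl\langle\,X\mapsto\bigoplus_{v\ge w}M^v\otimes X^{\wedge v}\,\Bigr\rangle .$$
Then $\mathcal W_w\mathcal W_{w'}\subseteq\mathcal W_{w+w'}$, and $\Sigma\mathcal W_w\subseteq\mathcal W_w$.

**Definition 7.1:** An *admissible algebra* is a functor $A$ from finite pointed spaces to augmented $R$-algebras such that $A_+\in\mathcal W_1$. We put
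$$E(A)=\rho_n(\tilde K\circ A)(S^0).$$
For a map $f:B\to B'$ of admissible algebras, $E(f)$ denotes the fiber of $E(B)\to E(B')$.

The functor $E$ preserves filtered colimits. Tensoring on either side with an admissible algebra preserves each $\Sigma^s\mathcal W_w$. For $w\ge1$ consider the following two statements.

* $({\rm A}_w)$: For all $s\ge0$ and all admissible $A$ with $A_+\in\Sigma^s\mathcal W_w$, we have $c(E(A))\ge m+1+s$.
* $({\rm B}_w)$: For all $s\ge0$ and all maps $f$ of admissible algebras with ${\rm fib}(f)\in\Sigma^s\mathcal W_w$, we have $c(E(f))\ge m+1+s$.

**Lemma 7.2:** $({\rm A}_w)$ holds for all large $w$.

*Proof:* Take $w>n$ so large that $\delta(M^v)\ge\max(m,1)$ for all $v\ge w$. If $A_+\in\Sigma^s\mathcal W_w$, then $A_+(\Sigma^iX)$ is built from the bimodules $\Sigma^{s+vi}M^v\otimes X^{\wedge v}$ with $v\ge w$. So its depth is at least $\max(m,1)+s+(n+1)i$. Proposition 3.1 gives
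$$c\bigl(\tilde K(A(\Sigma^iX))\bigr)\ge m+1+s+(n+1)i.$$
By Lemma 1.5, $P_n(\tilde K\circ A)\simeq0$. Hence $E(A)=\tilde K(A(S^0))$, which is $(m+1+s)$-connective. ∎

**Lemma 7.3:** $({\rm A}_w)$ implies $({\rm B}_w)$.

*Proof:* Let $f:B\to B'$ have its fiber in $\Sigma^s\mathcal W_w$. Put $B^0=B$, and inductively
$$L_i={\rm fib}[B^i\to B'],\qquad B^{i+1}=B^i/\!/L_i .$$
The tautological nullhomotopy of $L_i\to B'$ defines the map $B^{i+1}\to B'$, and with it the augmentation of $B^{i+1}$.

Suppose that $B^i$ is admissible and $L_i\in\Sigma^s\mathcal W_w$. By Lemma 2.2 the cofiber $B^{i+1}/B^i$ lies in $\Sigma^s\mathcal W_w$, so $B^{i+1}$ is admissible. There is a fiber sequence
$$L_{i+1}\to B^{i+1}/B^i\to B'/B^i=\Sigma L_i .$$
The nullhomotopy of $L_i\to B^{i+1}$ provides a section of its second map. So $L_{i+1}$ is a retract of $B^{i+1}/B^i$, and lies in $\Sigma^s\mathcal W_w$. The section also shows that the connecting map $L_i\to L_{i+1}$ is null. Therefore ${\rm colim}\,L_i\simeq0$, and ${\rm colim}\,B^i\simeq B'$.

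By Proposition 2.3 with $R_0=R$, the fiber of $E(B^i)\to E(B^{i+1})$ is $E$ of an admissible algebra with augmentation ideal $B^iL_i\in\Sigma^s\mathcal W_w$. By $({\rm A}_w)$ it is $(m+1+s)$-connective. Taking extensions and then the colimit over $i$ gives the same bound for $E(f)$. ∎

**Lemma 7.4:** $({\rm B}_{2w})$ implies $({\rm A}_w)$.

*Proof:* Suppose that $N=A_+\in\Sigma^s\mathcal W_w$. The multiplication map $T_R(N)\to A$ has a section as a map of bimodules, and its fiber is
$$\bigoplus_{j\ge2}N^j\in\Sigma^{2s}\mathcal W_{2w}.$$
By $({\rm B}_{2w})$, it is enough to show that $E(T_R(N))$ is $(m+1+s)$-connective. We do this by comparing $G\circ N$ with $D\circ N$.

The linearization map $G(N)\to\Omega G(\Sigma N)$ is the map on horizontal fibers obtained by applying $K$ to the square
$$\begin{matrix}T_R(N)&\longrightarrow&T_R(N)/\!/N&=&R\\ \downarrow&&\downarrow&&\\ R&\longrightarrow&R/\!/N&=&T_R(\Sigma N).\end{matrix}$$
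By the naturality in Proposition 2.3, it is $\tilde K$ of a map of admissible algebras. On augmentation ideals this map is the projection $T_R(N)N\to N$, whose fiber is again $\bigoplus_{j\ge2}N^j$.

Apply this to $\Sigma^iN$ and use $({\rm B}_{2w})$. We find that the fiber of
$$\Omega^iE(T_R(\Sigma^iN))\to\Omega^{i+1}E(T_R(\Sigma^{i+1}N))$$
has connectivity at least $m+1+2(s+i)-i\ge m+1+s$. Passing to the colimit over $i$, the map
$$E(T_R(N))\to\Phi(N):=\rho_n(D\circ N)(S^0)$$
has $(m+1+s)$-connective fiber.

It remains to bound the connectivity of $\Phi(N)$. The functor $\Phi$ is exact and preserves colimits, because $D$ and $\rho_n$ do. So it suffices to show that $\Phi$ is $(m+1)$-connective on each generator $X\mapsto M^v\otimes X^{\wedge v}$. The composite of this generator with $D$ is $X\mapsto D(M^v)\otimes X^{\wedge v}$.

If $v\le n$, this functor is $n$-excisive, and $\Phi$ vanishes. If $v>n$, then $D(M^v)$ is $(m+1)$-connective by Corollary 3.2. Lemma 1.5 then shows that $P_n$ of the functor is zero, so the value of $\Phi$ is $D(M^v)$. In both cases we have the required bound. ∎

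*Proof of Technical Lemma 5.4:* By Lemmas 7.3 and 7.4, $({\rm A}_{2w})$ implies $({\rm A}_w)$. Starting from Lemma 7.2, we obtain $({\rm A}_1)$ in finitely many steps. Apply it with $s=0$ to the admissible algebra $A(X)=T_R(M\otimes X)$, for which $E(A)=\rho_nG(M)$. ∎
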